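\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak failure of the hydrostatic approximation]{Weak failure of the hydrostatic approximation for the Navier-Stokes equations in a thin domain}
\author{Claude}
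\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hydrostatic Navier-Stokes/Prandtl system can be the wrong limit of the 2-D Navier-Stokes equations in a thin domain. For stress-free walls and every Rayleigh-unstable symmetric mixing layer, there are data converging in all Gevrey classes of index larger than one such that no subsequence of the solutions converges to the hydrostatic solution, even in the sense of distributions and on an arbitrarily short time interval. For strictly stable layers, the limit holds with only $L^2$ control of the initial vorticity.
\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible fluid in the strip $\T\times(-\e,\e)$, $\T=\R/2\pi\Z$, with viscosity $\e^2$ and stress-free walls:
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
&\pa_t\mathbf u+\mathbf u\cdot\nabla\mathbf u-\e^2\Delta\mathbf u+\nabla P=0,\qquad \operatorname{div}\mathbf u=0,\\
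&(\pa_y\mathbf u_1,\mathbf u_2)|_{y=\pm\e}=0.
\end{aligned}\right.
\end{equation}
Write $\mathbf u=(u^\e,\e v^\e)(t,x,y/\e)$, $P=p^\e(t,x,y/\e)$ and $\Delta_\e=\e^2\pa_x^2+\pa_y^2$. On the fixed domain $\cS=\T\times(-1,1)$ we obtain
\begin{equation}\label{eq:ANS}
\left\{\begin{aligned}
&\pa_tu^\e+u^\e\pa_xu^\e+v^\e\pa_yu^\e-\Delta_\e u^\e+\pa_xp^\e=0,\\
&\e^2(\pa_tv^\e+u^\e\pa_xv^\e+v^\e\pa_yv^\e-\Delta_\e v^\e)+\pa_yp^\e=0,\\
&\pa_xu^\e+\pa_yv^\e=0,\qquad (\pa_yu^\e,v^\e)|_{y=\pm1}=0.
\end{aligned}\right.
\end{equation}
Setting $\e=0$ gives the hydrostatic Navier-Stokes/Prandtl system
\begin{equation}\label{eq:HyNS}
\left\{\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u+\pa_xp=0,\qquad \pa_yp=0,\\
&\pa_xu+\pa_yv=0,\qquad (\pa_yu,v)|_{y=\pm1}=0.
\end{aligned}\right.
\end{equation}
Our aim is to decide whether \eqref{eq:HyNS} describes the limit of \eqref{eq:ANS} for data which are neither analytic nor convex.
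\smallskip

If horizontal viscosity survives in the limit, the approximation is valid at finite regularity \cite{AG,LT}. Without it, the known convergence theorems use analyticity or convexity. For no-slip walls, Paicu, Zhang and Zhang \cite{PZZ} treated small analytic data. For convex data, G\'erard-Varet, Masmoudi and Vicol \cite{GMV} solved the limit system in the Gevrey class $\frac98$, and Wang, Wang and Zhang \cite{WWZ} proved convergence in that class. The index was raised to $\frac32$ in \cite{WW}; see also \cite{GIM}. The analytic theory with stress-free walls is developed in \cite{LLT}, and the inviscid convex case in \cite{Gre99,Bre,MW}.

In the opposite direction, Renardy \cite{Ren} showed that the linearized hydrostatic equations are ill-posed at certain profiles with an inflection point. For inviscid fluids, Han-Kwan and Nguyen \cite{HN} proved nonlinear ill-posedness, and Bianchini, Coti Zelati and Ertzbischoff \cite{BCE} proved a breakdown of the hydrostatic limit in the stratified case. The method used for such a breakdown goes back to Grenier \cite{Gre00}; see \cite{HHY} for a recent viscous application. It follows an unstable mode until the mode becomes nonlinear. For a perturbation of size $\e^N$ in \eqref{eq:ANS}, this takes a time $O(\e|\log\e|)$, and the method gives no information afterwards.

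An instability of this kind rules out convergence uniformly in time. It leaves open that the solution returns to the hydrostatic one after a short burst, or that it merely oscillates around it. In both cases \eqref{eq:HyNS} would still be the correct limit equation. To decide this, one has to follow an unstable flow during about $1/\e$ turnover times. We do so for symmetric mixing layers, which are the standard examples of the Kelvin-Helmholtz instability.
\smallskip

Let $U_0\in C^\infty([-1,1])$ satisfy the symmetry and compatibility conditions
\begin{equation}\label{ass:1}
U_0(-y)=-U_0(y),\qquad U_0^{(2j+1)}(\pm1)=0\quad(j\ge0),
\end{equation}
and let $y=0$ be its only inflection point, in the sense that
\begin{equation}\label{ass:2}
U_0''(y)/y<0\quad\text{on }[-1,1]
\end{equation}
(at $y=0$ this means $U_0'''(0)<0$). The corresponding solution of \eqref{eq:HyNS} is $(U(t,y),0)$, where
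\[
\pa_tU=\pa_y^2U,\qquad \pa_yU|_{y=\pm1}=0,\qquad U|_{t=0}=U_0.
\]
The function $K_0=-U_0''/U_0$ is smooth, even and positive. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\pa_y^2-K_0$ on $(-1,1)$, and let $\phi>0$ be its normalized eigenfunction. It is classical that the layer is Rayleigh-unstable exactly when $\lambda_1<0$; see \cite{RS,Lin03}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{ass:1}, \eqref{ass:2} and $\lambda_1<0$. There are positive constants $\al_0,\e_0,c,C$ and $T<\frac12$, depending only on $U_0$, with the following property. Let $0<\kappa\le\e\le\e_0$ and $k=\lfloor\al_0/\e\rfloor$, and solve \eqref{eq:ANS} with the data
\begin{equation}\label{eq:data}
u^\e|_{t=0}=U_0(y)+\kappa\phi'(y)\cos kx,\qquad v^\e|_{t=0}=\kappa k\phi(y)\sin kx.
\end{equation}
Then for every $t$ with $C\e|\log\kappa|\le t\le T$,
\begin{align}
\int_\cS\big(u^\e(t)-U(t)\big)\sin\frac{\pi y}2\,dxdy&\le-\frac{ct}{|\log t|},\label{eq:mean}\\
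\|\e v^\e(t)\|_{L^2}^2&\ge\frac{ct}{|\log t|}.\label{eq:osc}
\end{align}
For $0\le t\le\min\{T,c\e|\log\kappa|\}$, we have $\|(u^\e-U,\e v^\e)(t)\|_{L^2}\le C\kappa^{1/2}$.
\end{theorem}

The right-hand sides of \eqref{eq:mean} and \eqref{eq:osc} depend on neither $\e$ nor $\kappa$, and the test function in \eqref{eq:mean} is fixed. This has the following consequence.

\begin{corol}\label{cor}
Take $\kappa=\exp\big(-\frac1{\e|\log\e|}\big)$ in Theorem \ref{thm:main}. For all $\sigma\in(0,1)$ and $\tau,r,N>0$,
\[
\big\|e^{\tau\langle D_x\rangle^\sigma}(u^\e-U_0,v^\e)|_{t=0}\big\|_{H^r(\cS)}=O(\e^N).
\]
Nevertheless, for every $t_0\in(0,T]$ and along every sequence $\e\to0$:
\begin{enumerate}
\item $u^\e$ does not converge to $U$ in the sense of distributions on $(0,t_0)\times\cS$;
\item no weak limit of $u^\e$ on $(0,t_0)\times\cS$ solves \eqref{eq:HyNS} with the datum $U_0$;
\item $(u^\e,\e v^\e)$ has no strong limit in $L^2((0,t_0)\times\cS)$.
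\end{enumerate}
\end{corol}

The sign condition on $\lambda_1$ is sharp. The next statement is a viscous version of Arnold's second stability theorem \cite{Arn}, and needs no symmetry of the perturbation.

\begin{theorem}\label{thm:stable}
Assume \eqref{ass:1}, \eqref{ass:2} and $\lambda_1>0$. There are $T,c,C>0$ such that, for $0<\e\le1$, every smooth solution of \eqref{eq:ANS} with $\int_\cS u^\e(0)=0$ whose vorticity $\om^\e=\pa_yu^\e-\e^2\pa_xv^\e$ obeys $\|\om^\e(0)-U_0'\|_{L^2}\le c\sqrt\e$ satisfies
\[
\sup_{t\in[0,T]}\|(u^\e-U,\e v^\e,\om^\e-\pa_yU)(t)\|_{L^2}\le C\|\om^\e(0)-U_0'\|_{L^2}.
\]
\end{theorem}

\begin{remark}
Both cases occur. For $U_0=\sin\frac{\pi y}2+a\sin\frac{3\pi y}2$ with $|a|$ small, first order perturbation theory gives $\lambda_1=-4\pi^2a+O(a^2)$. Moreover, every layer with $U_0'(0)\ge3U_0(1)$ is unstable. Indeed, $K_0\ge|U_0''|/U_0(1)$ gives
\[
\int_{-1}^1K_0\cos^2\frac{\pi y}2\,dy\ge\frac{2U_0'(0)}{U_0(1)}-\pi>\frac{\pi^2}4.
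\]
\end{remark}

\begin{remark}
For $\kappa=e^{-d/\e}$ with $d>0$ small, the data converge in the analytic norms of radius less than $d/\al_0$. The solutions then converge to $U$ on $[0,cd]$ and stay away from it on $[Cd,T]$. Thus analyticity postpones the failure by a time proportional to the radius. By varying $d$ we obtain infinitely many different weak limits from the same limiting datum.
\end{remark}

\begin{remark}
In the variables $(t/\e,x/\e,y)$, the pair $(u^\e,\e v^\e)$ solves the usual Navier-Stokes equations with viscosity $\nu=\e$. Theorem \ref{thm:main} then says that a Kelvin-Helmholtz instability, started from amplitude $e^{-o(1/\nu)}$, changes the mean flow on the diffusive time scale $1/\nu$ by an amount independent of $\nu$. The sign in \eqref{eq:mean} is that of a positive eddy viscosity.
\end{remark}

\begin{remark}
The proof needs $\om^\e=0$ on the walls and the oddness of $U_0$. We do not obtain the analogue of Theorem \ref{thm:main} for the no-slip walls of \cite{PZZ,GMV,WWZ}, or for a datum independent of $\e$. The case $\lambda_1=0$ is not covered, and we do not claim that the rate $t/|\log t|$ is optimal.
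\end{remark}

We now describe the proof, in the order of the sections.

\begin{itemize}
\item {\bf Error equation.} Let $g$ be the vorticity error. Its equation, given in section 3, has convection terms of size $k\sim1/\e$. We make no attempt to approximate the solution, and use only quantities in which these terms cancel or have a sign.

\item {\bf Energy-Casimir functional.} The hydrostatic trick used in \cite{GMV,WWZ} tests the vorticity equation against the error divided by the slope of the background vorticity. Its nonlinear counterpart is Arnold's functional. In section 4 we build such a functional $H$ around the evolving flow $U(t)$, and show that
\[
H'\le-c\|\pa_yg\|^2+C\|g\|^2
\]
with no factor $k$. When $\lambda_1<0$, $H$ is indefinite. We use it as an instability functional: as long as $H$ is negative, $\|g\|^2\ge c|H|$.

\item {\bf Large gradients near the neutral wavenumber.} We need the first term above to beat the second. This is the main new point, proved in section 5. We take $\e k$ slightly below the neutral wavenumber. Then $H\le0$ forces $g$ to be close in $L^2$ to a multiple of the neutral mode. That mode would raise the maximum of the vorticity, which the maximum principle forbids. The conflict keeps $g$ small, and it makes $\|\pa_yg\|/\|g\|$ large whenever $\|g\|$ exceeds a tiny threshold.

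\item {\bf Virial estimate.} Below the threshold we use a quadratic form $V$, built in section 6 from the stable and unstable Rayleigh modes. It satisfies $V'\ge ck\|g\|^2$ as long as $H\le0$. Hence the solution cannot linger near $U$.

\item {\bf Bootstrap and an Osgood inequality.} In section 7 we show that $|H|$ essentially dominates the accumulated dissipation $\delta(t)$ of the error. A visit near $U$ therefore lasts at most a time $Ck^{-1}|\log\delta|$, and each excursion increases $\delta$ by at least $c/k$. The factor $k$ cancels, and we get an integrated form of $\delta'\ge c/|\log\delta|$. This inequality forgets how small $\delta(0)$ was.
\end{itemize}

Several tools are borrowed. The lower bound for $H$ is a form of the duality argument of \cite{WG,Lin04}. The construction of the unstable mode uses the separable Hamiltonian structure of \cite{LZ}. Bounding the saturation of an instability by conserved quantities goes back to \cite{She}, and the amplitude we find agrees with the formal critical layer theory \cite{GL}. The role of $V$ resembles that of the ejection lemma in \cite{NS}.
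\medskip

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\cS)$, and integrals without limits are over $\cS$. Up to the end of section 5, the constants $c,C>0$ depend only on $U_0$.

\section{The mixing layer and functions of its vorticity}

Put
\[
\Om=\pa_yU,\quad \Psi(t,y)=\int_{-1}^yU(t,y')\,dy',\quad K=-\frac{\pa_y\Om}{U},\quad M(t)=\Om(t,0).
\]
Let $\cD$ be the space of even functions $\chi\in C^\infty([-1,1])$ whose derivatives of even order, including $\chi$ itself, vanish at $y=\pm1$. Such functions extend by odd reflection to smooth periodic functions. Hence the Dirichlet heat semigroup acts on $\cD$ and does not increase any $C^j$ norm. By \eqref{ass:1}, the functions $\Om(t)$, $\Psi(t)$ and $\phi$ belong to $\cD$. They satisfy $\pa_t\Om=\pa_y^2\Om$ and $\pa_t\Psi=\pa_y^2\Psi=\Om$.

By \eqref{ass:2} and continuity, there is $T_0\in(0,\frac12)$ such that
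\begin{equation}\label{eq:shape}
\pa_y\Om/y\le-c,\qquad U/y\ge c\qquad\text{on }[0,T_0]\times[-1,1].
\end{equation}
For $t\le T_0$ we therefore have $c\le K\le C$ and
\begin{equation}\label{eq:KM}
|K-K_0|+|M(t)-M(0)|\le Ct,\qquad 0\le M(t)-\Om(t,y)\le Cy^2.
\end{equation}

\begin{lemma}\label{lem:l2}
The second Dirichlet eigenvalue $\lambda_2$ of $-\pa_y^2-K_0$ is positive.
\end{lemma}

\begin{proof}
By Sturm's theorem and parity, the second eigenfunction $\phi_2$ is odd and may be taken positive on $(0,1)$. Since $U_0''+K_0U_0=0$, integration by parts gives $\lambda_2\int_0^1\phi_2U_0\,dy=-\phi_2'(1)U_0(1)>0$.
\end{proof}

Because of the symmetry of the layer, every even function of $y$ is a function of $\Om$.

\begin{lemma}\label{lem:f}
Let $t_1\le T_0$, and let $\chi\in C^\infty([0,t_1]\times[-1,1])$ be even in $y$ and vanish at $y=\pm1$. There is a function $f(t,s)$ on $[0,t_1]\times\R$ such that
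\[
f(t,\Om(t,y))=\chi(t,y),\qquad f(t,0)=0,\qquad |f_s|+|f_{ss}|+|f_{sss}|+|f_{ts}|\le C_\chi.
\]
Here $C_\chi$ depends only on $U_0$ and on bounds for finitely many derivatives of $\chi$. If $\pa_y\chi/y<0$ on $[0,t_1]\times[-1,1]$, we may also require $\inf f_s>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:shape}, the quotient $\pa_y\chi/\pa_y\Om$ is smooth and even. A smooth even function of $y$ is a smooth function of $y^2$, with control of the derivatives \cite{Whi}. By \eqref{eq:shape} again, $y^2\mapsto\Om(t,y)/M(t)$ is a diffeomorphism of $[0,1]$. Hence $\pa_y\chi/\pa_y\Om=q(t,\Om/M(t))$ with $q$ smooth on $[0,t_1]\times[0,1]$.

Extend $q$ smoothly in its second variable, so that it equals $1$ outside $[-1,2]$ and stays positive if it was positive. Set $f(t,s)=\int_0^sq(t,s'/M(t))\,ds'$. Then $f(t,\Om)$ and $\chi$ have the same $y$-derivative, and both vanish at $y=\pm1$.
\end{proof}

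\section{The vorticity formulation of the error equation}

Reflect $u^\e$ evenly and $v^\e$ oddly across the walls. Then \eqref{eq:ANS} becomes a rescaled Navier-Stokes system on a two-dimensional torus. The data \eqref{eq:data} stay smooth under this reflection, so the solution is global, unique and smooth.

Consider a smooth solution which is $2\pi/k$-periodic in $x$ and has $\int u^\e=0$. Both properties are preserved in time. In Theorem \ref{thm:stable} we take $k=1$. Set
\[
\theta=kx,\qquad \al=\e k,\qquad \nabla_\al=(\al\pa_\theta,\pa_y),\qquad \Delta_\al=\al^2\pa_\theta^2+\pa_y^2.
\]
We regard all functions as functions of $(\theta,y)\in\cS$, which does not change their integrals. Only $\al\le\max\{1,|\lambda_1|^{1/2}\}$ will occur.

Write $\om=\om^\e=\Om+g$, and let $\psi=\Delta_\al^{-1}g$ with Dirichlet conditions. Then
\begin{equation}\label{eq:BS}
u^\e-U=\pa_y\psi,\qquad \e v^\e=-\al\pa_\theta\psi.
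\end{equation}
With $\{a,b\}=\pa_ya\,\pa_\theta b-\pa_\theta a\,\pa_yb$, the vorticity solves
\begin{equation}\label{eq:om}
\pa_t\om+k\{\Psi+\psi,\om\}=\Delta_\al\om,\qquad \om|_{y=\pm1}=0,
\end{equation}
and so the error solves
\begin{equation}\label{eq:g}
\pa_tg=k\big(-U\pa_\theta g+\pa_y\Om\,\pa_\theta\psi\big)-k\{\psi,g\}+\Delta_\al g,\qquad g|_{y=\pm1}=0.
\end{equation}
Poincar\'e's inequality in $y$ and the $H^2$ estimate in the variables $(\theta/\al,y)$ give
\begin{equation}\label{eq:ell}
\|\psi\|+\|\nabla_\al\psi\|\le C\|g\|,\qquad \|\psi\|_{L^\infty}\le C\al^{-1/2}\|g\|,\qquad \|g\|\le C\|\pa_yg\|.
\end{equation}
We shall use the notation
\[
n(t)=\|g(t)\|,\quad n_0=n(0),\quad D(t)=\int_0^t\|\nabla_\al g\|^2dt',\quad I(t)=\int_0^tn^2dt'.
\]
Testing \eqref{eq:g} against $g$, we get
\begin{equation}\label{eq:n}
(n^2)'=2k\int\pa_y\Om\,\pa_\theta\psi\,g-2\|\nabla_\al g\|^2.
\end{equation}
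Finally, let
\[
E=\frac12\|\nabla_\al(\Psi+\psi)\|^2-\frac12\|U\|^2=-\int\Psi g+\frac12\|\nabla_\al\psi\|^2
\]
be the difference between the kinetic energies of the two flows. Their energy identities give
\begin{equation}\label{eq:E}
E'=-\|\om\|^2+\|\Om\|^2=-2\int\Om g-n^2.
\end{equation}

\section{Energy-Casimir estimates}

For $\chi$ and $f$ as in Lemma \ref{lem:f}, put $F(t,s)=\int_0^sf(t,s')\,ds'$ and
\begin{gather*}
B_\chi(g)=F(t,\Om+g)-F(t,\Om)-\chi g,\\
N_\chi(t)=\int\big(F(t,\om)-F(t,\Om)\big)=\int\chi g+\int B_\chi(g).
\end{gather*}
Note that $|B_\chi(g)|\le C_\chi g^2$, and that $B_\chi(g)\ge\frac12(\inf f_s)g^2$.

\begin{lemma}\label{lem:N}
With a remainder bounded independently of $k$ and $\al$, we have
\[
N_\chi'=-\int f_s(t,\om)|\nabla_\al g|^2+\int(\pa_t\chi+\pa_y^2\chi)g+O(C_\chi n^2).
\]
\end{lemma}

\begin{proof}
We omit the argument $t$. The bracket in \eqref{eq:om} does not contribute to $\frac d{dt}\int F(\om)$, and there is no boundary term because $f(0)=0$. Thus
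\[
N_\chi'=\int\big(F_t(\om)-F_t(\Om)\big)-\int\big(f_s(\om)|\nabla_\al\om|^2-f_s(\Om)\Om_y^2\big).
\]
The first integral is $\int f_t(\Om)g+O(C_\chi n^2)$. The function $G=f(\om)-f(\Om)$ vanishes on the walls, and $G_y=f_s(\om)g_y+(f_s(\om)-f_s(\Om))\Om_y$. Therefore the second integral equals
\begin{align*}
&\int f_s(\om)|\nabla_\al g|^2+\int\Big(2\Om_yG_y-\big(f_s(\om)-f_s(\Om)\big)\Om_y^2\Big)\\
&\quad=\int f_s(\om)|\nabla_\al g|^2-\int\big(2f_s(\Om)\Om_{yy}+f_{ss}(\Om)\Om_y^2\big)g+O(C_\chi n^2),
\end{align*}
where we integrated by parts and used Taylor's formula. Differentiating $\chi=f(\Om)$ and using $\Om_t=\Om_{yy}$, we find
\[
\chi_t+\chi_{yy}=f_t(\Om)+2f_s(\Om)\Om_{yy}+f_{ss}(\Om)\Om_y^2.
\]
The lemma follows.
\end{proof}

We first take $\chi=-\Psi$ on $[0,T_0]$. By \eqref{eq:shape} we can choose $f$ with $c\le f_s\le C$, and we have $f_s(t,\Om)=-U/\pa_y\Om=1/K$. Write $B=B_{-\Psi}$, and define
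\begin{equation}\label{def:H}
H=N_{-\Psi}-E=\int B(g)-\frac12\|\nabla_\al\psi\|^2.
\end{equation}
The last expression defines $H$ for every $g\in L^2(\cS)$, $t\in[0,T_0]$ and $\al>0$. We also introduce the coefficient
\[
m=\frac1{2\pi}\int\psi\phi,
\]
which depends only on the $\theta$-average of $g$.

\begin{proposition}\label{prop:balance}
There are constants $C_1\ge c_1>0$, depending only on $U_0$, such that for $t\le T_0$,
\begin{equation}\label{eq:H}
-C_1n^2\le H(t)\le H(0)-c_1D+C_1I.
\end{equation}
If $g(0)$ has zero average in $\theta$, then also
\begin{align}
e^{\pi^2t/4}\int g\cos\frac{\pi y}2&\le C_1n_0^2-c_1n^2-c_1D+C_1I,\label{eq:cos}\\
|m|&\le C_1(n^2+n_0^2+D).\label{eq:m}
\end{align}
\end{proposition}

\begin{proof}
For $\chi=-\Psi$ we have $\pa_t\chi+\pa_y^2\chi=-2\Om$. So the linear terms in Lemma \ref{lem:N} and in \eqref{eq:E} cancel, and $H'\le-c\|\nabla_\al g\|^2+Cn^2$. The lower bound in \eqref{eq:H} follows from $B\ge0$ and \eqref{eq:ell}.

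For \eqref{eq:cos}, take $\chi=e^{\pi^2t/4}\cos\frac{\pi y}2$. Then $\pa_t\chi+\pa_y^2\chi=0$, and we can choose $f_s\ge c$. Integrate Lemma \ref{lem:N} in time, and use $B_\chi(g)\ge cg^2$ and $\int\chi g|_{t=0}=0$.

For \eqref{eq:m}, let $\chi_*\in\cD$ solve $\chi_*''=\phi$, so that $2\pi m=\int\chi_*g$. Fix $t_1\le T_0$ and take $\chi(t)=e^{(t_1-t)\pa_y^2}\chi_*$ on $[0,t_1]$. Again $\pa_t\chi+\pa_y^2\chi=0$, and $C_\chi$ is bounded independently of $t_1$. Lemma \ref{lem:N} gives $|m|\le C(n^2+n_0^2+D+I)$ at time $t_1$. Finally, $I\le CD$ by \eqref{eq:ell}.
\end{proof}

The next lemma bounds $H$ from below in terms of the quadratic form
\[
Q(\psi)=\|\nabla_\al\psi\|^2-\int K_0\psi^2.
\]
The error involves only $\psi$, so we never need $g$ to be small pointwise.

\begin{lemma}\label{lem:lower}
If $t\le T_0$, $g\in L^2(\cS)$ and $\|\psi\|_{L^\infty}\le1$, then
\[
H\ge c\|g+K_0\psi\|^2+\frac12Q(\psi)-C\big(t+\|\psi\|_{L^\infty}\big)\|\psi\|^2.
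\]
\end{lemma}

\begin{proof}
Since $\int g\psi=-\|\nabla_\al\psi\|^2$, we have $H=\int(B(g)+g\psi)+\frac12\|\nabla_\al\psi\|^2$. At a fixed point of $\cS$, the function $s\mapsto B(s)+s\psi$ has second derivative at least $c$. At $s=-K\psi$, its value is $-\frac12K\psi^2+O(|\psi|^3)$ and its derivative is $O(\psi^2)$. Taylor's formula and Young's inequality give
\[
B(g)+g\psi\ge-\frac12K\psi^2+\frac c4(g+K\psi)^2-C|\psi|^3.
\]
Integrate, and replace $K$ by $K_0$ using \eqref{eq:KM}.
\end{proof}

\section{Estimates near the neutral wavenumber}

In this section and the next we assume $\lambda_1=-\al_*^2<0$, where $\al_*>0$, and
\[
0\le\mu:=\al_*^2-\al^2\le\al_*^2/4.
\]
We work in the space
\[
\cX=\{g\in L^2(\cS):\ g(-\theta,-y)=g(\theta,y)\},
\]
which is preserved by \eqref{eq:g}. For $g\in\cX$, the function $\psi$ is orthogonal to $\phi\sin\theta$, because $\phi$ is even. So there is an orthogonal decomposition
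\[
\psi=(m+b\cos\theta)\phi+\psi^\perp,\qquad b\in\R.
\]
The eigenvalues of $-\Delta_\al-K_0$ are $\lambda_j+\al^2l^2$ with $j\ge1$ and $l\in\Z$. Since $\lambda_2>0$ and $4\al^2-\al_*^2\ge2\al_*^2$, we get
\begin{equation}\label{eq:Q}
Q(\psi)\ge c\|\psi^\perp\|^2-2\pi\al_*^2m^2-\pi\mu b^2.
\end{equation}

\begin{proposition}\label{prop:neutral}
Let $\Lambda\ge1$. For every sufficiently small $\rho>0$ there is $\mu_0>0$ with the following property. Suppose that $\mu\le\mu_0$, $0\le t\le\rho$, $g\in\cX\cap H^1_0(\cS)$, and that $n=\|g\|$ satisfies
\[
0<n\le\rho,\qquad H\le\rho n^2,\qquad |m|\le n^{3/2}.
\]
\begin{enumerate}
\item Then $|b|\ge cn$.
\item If in addition $t\le n^2$, $H\le n^3$ and $\Om(t)+g\le M(t)+n^2$ on $\cS$, then
\[
n\le\rho/2\qquad\text{and}\qquad\|\nabla_\al g\|^2\ge\Lambda n^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We remove the nearly neutral mode from $g$ by setting
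\[
w=g+bK_0\phi\cos\theta=(g+K_0\psi)-K_0(m\phi+\psi^\perp).
\]
By \eqref{eq:ell} we have $|b|+\|\psi\|_{L^\infty}\le Cn$. Lemma \ref{lem:lower}, \eqref{eq:Q} and $m^2\le n^3$ then give
\begin{equation}\label{eq:w}
\|w\|^2\le C\big(\max\{H,0\}+(\mu+t+n)n^2\big).
\end{equation}
For small $\rho$ and $\mu_0$ this is at most $n^2/4$, which proves (1).

Under the assumptions of (2), the bound \eqref{eq:w} becomes
\begin{equation}\label{eq:w2}
\|w\|^2\le C(\mu+n)n^2.
\end{equation}
On the other hand, \eqref{eq:KM} gives $g\le n^2+Cy^2$. The set $\Theta=\{\theta:\ b\cos\theta\le-|b|/2\}$ has measure $2\pi/3$, and $K_0\phi\ge c$ for $|y|\le\frac12$. By (1), we have $w\le n^2+Cy^2-cn$ on $\Theta\times[-\frac12,\frac12]$. Hence, for small $\rho$, there is $c_2>0$ depending only on $U_0$ such that
\begin{equation}\label{eq:w3}
w\le-c_2n\qquad\text{for }\theta\in\Theta,\quad |y|\le c_2\sqrt n.
\end{equation}
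In particular $\|w\|^2\ge cn^{5/2}$. Comparing with \eqref{eq:w2}, we get $\sqrt n\le C(\mu+n)$. For small $\rho$ this yields $n\le C\mu^2$, and so $n\le\rho/2$ once $\mu_0$ is small.

Since $w$ vanishes on the walls, \eqref{eq:w3} also gives
\[
cn^2\le\sup_y\|w(\cdot,y)\|_{L^2(\T)}^2\le2\|w\|\,\|\pa_yw\|.
\]
Together with \eqref{eq:w2}, this implies
\[
\|\pa_yg\|\ge\|\pa_yw\|-Cn\ge\big(c(\mu_0+\rho)^{-1/2}-C\big)n.
\]
The right-hand side exceeds $\sqrt\Lambda\,n$ for small $\rho$ and $\mu_0$.
\end{proof}

\section{Virial estimate via the Rayleigh equation}

Fix $\al_0>0$ with
\begin{equation}\label{eq:al0}
0<\al_*^2-\al_0^2\le\min\big\{\tfrac18\al_*^2,\ \tfrac12\min K_0\big\}.
\end{equation}
From now on the constants may also depend on $\al_0$. Define
\[
\cL g=\frac g{K_0}+\Delta_{\al_0}^{-1}g,\qquad \cA g=U_0''\,\pa_\theta\cL g=-U_0\pa_\theta g+U_0''\,\pa_\theta\Delta_{\al_0}^{-1}g.
\]
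Thus $\cA$ is the linearized Euler operator at $U_0$, and $\cL$ is bounded and self-adjoint. For $\al=\al_0$, completing the square gives
\begin{equation}\label{eq:L}
\langle\cL g,g\rangle=\int\frac{(g+K_0\psi)^2}{K_0}+Q(\psi).
\end{equation}

\begin{lemma}\label{lem:saddle}
There are $\beta>0$ and functions $p_1,p_2\in C^\infty(\overline\cS)$, vanishing on the walls, such that
\begin{equation}\label{eq:adj}
\langle\cA g,p_1\rangle=-\beta\langle g,p_2\rangle,\qquad \langle\cA g,p_2\rangle=-\beta\langle g,p_1\rangle
\end{equation}
for all smooth $g$. Moreover, $\langle\cL g,g\rangle>0$ for every nonzero $g\in\cX$ with $m=0$ and $\langle g,p_1\rangle=0$.
\end{lemma}

\begin{proof}
Let $\al=\al_0$. On $L^2(-1,1)$, with inner product $(\cdot,\cdot)$, consider the operator $L=K_0^{-1}+(\pa_y^2-\al_0^2)^{-1}$ and the multiplication operator $J=U_0''$. The first preserves parity and the second reverses it. By \eqref{eq:L} and Lemma \ref{lem:l2}, the restriction $L_o$ of $L$ to odd functions is positive and boundedly invertible. On even functions $L$ has a negative direction. Indeed, for $h=(\pa_y^2-\al^2)\phi=(\mu-K_0)\phi$,
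\begin{equation}\label{eq:neg}
(Lh,h)=\mu^2\int_{-1}^1\frac{\phi^2}{K_0}\,dy-\mu\le-\frac\mu2.
\end{equation}

The self-adjoint operator $Z=L_o^{1/2}JLJL_o^{1/2}$ acts on odd functions. It is the sum of the nonnegative operator $L_o^{1/2}J^2K_0^{-1}L_o^{1/2}$ and a compact operator, so its essential spectrum lies in $[0,\infty)$. Since $J$ maps the odd functions onto a dense set of even functions, \eqref{eq:neg} shows that $Z$ is not nonnegative. Hence $Z\xi=-\beta^2\xi$ for some $\beta>0$ and some odd $\xi\ne0$. Put $g_2=L_o^{-1/2}\xi$ and $g_1=\beta^{-1}JLg_2$. Then $g_1$ is even, $g_2$ is odd, and
\begin{equation}\label{eq:pair}
\beta g_1=JLg_2,\qquad \beta g_2=-JLg_1.
\end{equation}
With $\psi_j=(\pa_y^2-\al_0^2)^{-1}g_j$, these equations read
\[
\beta g_1+U_0g_2=U_0''\psi_2,\qquad -U_0g_1+\beta g_2=-U_0''\psi_1.
\]
The determinant of the left-hand side is $\beta^2+U_0^2>0$. By elliptic regularity, $g_1$ and $g_2$ are smooth and vanish at $y=\pm1$.

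Let $e_1=g_1\cos\theta$, $e_2=g_2\sin\theta$ and $p_j=\cL e_j$. By \eqref{eq:pair}, $\cA e_1=\beta e_2$ and $\cA e_2=\beta e_1$. The operator $U_0''\pa_\theta$ is skew-symmetric, so $\langle\cA g,\cL e_j\rangle=-\langle\cL g,\cA e_j\rangle$. This is \eqref{eq:adj}.

By \eqref{eq:pair} again, $(Lg_1,g_1)=-(Lg_2,g_2)<0$, so $\langle\cL e_1,e_1\rangle<0$. The function $e_1$ lies in $\cX$ and has $m=0$. Suppose that the last assertion fails for some $g$. Then $g$ and $e_1$ span a two-dimensional subspace of $\cX\cap\{m=0\}$ on which the form $\langle\cL\cdot,\cdot\rangle$ is nonpositive. This subspace contains a nonzero element with $b=0$. For that element the form is positive by \eqref{eq:Q} and \eqref{eq:L}, a contradiction.
\end{proof}

For a solution of \eqref{eq:g} with values in $\cX$, set
\[
z_j=\langle g,p_j\rangle,\qquad V=-z_1z_2,\qquad R=\|p_1\|\,\|p_2\|,
\]
so that $|V|\le Rn^2$.

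\begin{proposition}\label{prop:virial}
There are $r_0,\gamma>0$ such that
\[
V'\ge\gamma kn^2
\]
at every time at which
\begin{equation}\label{eq:cone}
t+|\al-\al_0|+k^{-1}\le r_0,\qquad 0<n\le r_0,\qquad H\le r_0n^2,\qquad |m|\le n^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
We claim that, for some $r_0,c_3>0$, every $g\in\cX$ satisfying \eqref{eq:cone} obeys $|z_1|\ge c_3n$. If not, there are $t_j\to0$, $\al_j\to\al_0$ and $g_j\in\cX$ with $n_j=\|g_j\|\to0$, such that
\[
\limsup H_j/n_j^2\le0,\qquad m_j/n_j\to0,\qquad \langle g_j,p_1\rangle/n_j\to0.
\]
Passing to a subsequence, $h_j=g_j/n_j$ converges weakly to some $h\in\cX$, which has $m=0$ and $\langle h,p_1\rangle=0$. The stream functions $\Delta_{\al_j}^{-1}h_j$ converge strongly in $H^1$.

By Taylor's formula, $B(g_j)=\frac12a_jg_j^2$ with $c\le a_j\le C$ and $|a_j-K_0^{-1}|\le C(t_j+|g_j|)$. Hence $\sqrt{a_j}\,h_j$ converges weakly to $h/\sqrt{K_0}$. Lower semicontinuity in \eqref{def:H} gives $\langle\cL h,h\rangle\le0$, so $h=0$ by Lemma \ref{lem:saddle}. But then
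\[
H_j/n_j^2=\frac12\int a_jh_j^2+o(1)\ge\frac c2+o(1),
\]
which is a contradiction. The claim is proved, and it remains true if $r_0$ is decreased.

Now test \eqref{eq:g} against $p_j$. Since $g$, $\psi$ and $p_j$ vanish on the walls,
\[
|\langle\Delta_\al g,p_j\rangle|\le Cn,\qquad |\langle\{\psi,g\},p_j\rangle|=|\langle g,\{\psi,p_j\}\rangle|\le Cn^2.
\]
In the remaining term of \eqref{eq:g}, move $\pa_\theta$ onto $p_j$. Replacing $(U,\al)$ by $(U_0,\al_0)$ then costs at most $Ck(t+|\al-\al_0|)n$. By \eqref{eq:adj} and \eqref{eq:cone},
\[
z_1'=-k\beta z_2+O(kr_0n),\qquad z_2'=-k\beta z_1+O(kr_0n).
\]
Therefore $V'\ge k\beta(z_1^2+z_2^2)-Ckr_0n^2\ge k(\beta c_3^2-Cr_0)n^2$. It suffices to decrease $r_0$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{itemize}

\item {\bf Choice of the parameters.}
Let $\Lambda=4C_1/c_1$, with the constants of Proposition \ref{prop:balance}. Choose $\rho$ and then $\mu_0$ as in Proposition \ref{prop:neutral}, so small that
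\[
\rho\le T_0,\quad C_1(1+\Lambda)\rho^{1/2}\le\tfrac14,\quad \mu_0\le\min\big\{\tfrac14\al_*^2,\tfrac12\min K_0\big\}.
\]
Define $\al_0$ by $\al_*^2-\al_0^2=\mu_0/2$, so that \eqref{eq:al0} holds. Take $r_0\le\rho$ and $\gamma$ from Proposition \ref{prop:virial}. A number $r_1\le r_0/2$ will be fixed below, and the constants $c,C$ do not depend on it. Finally, $T$ and $\e_0$ are small in terms of all these quantities. In particular, $|\al-\al_0|\le\e$ and $\mu_0/2\le\mu\le\mu_0$.

The data \eqref{eq:data} correspond to
\[
\psi(0)=\kappa\phi\cos\theta,\qquad g(0)=\kappa(\mu-K_0)\phi\cos\theta.
\]
So $g(0)\in\cX$ has zero average in $\theta$, and $c\kappa\le n_0\le C\kappa$. Since $B(g)=g^2/(2K_0)+O(|g|^3)$ at $t=0$, the computation \eqref{eq:neg} gives
\begin{equation}\label{eq:H0}
H(0)\le-\frac\pi4\mu\kappa^2+C\kappa^3\le-\gamma_0n_0^2
\end{equation}
with $\gamma_0>0$ independent of $\e$ and $\kappa$. By the maximum principle for \eqref{eq:om} and by \eqref{eq:KM},
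\begin{equation}\label{eq:max}
\om(t)\le M(0)+C\kappa\le M(t)+r_1^2\qquad(t\le T).
\end{equation}

\item {\bf Bootstrap assumption.}
Suppose that on an interval $[0,t_*]\subset[0,T]$,
\begin{equation}\label{eq:boot}
0<n\le\rho,\qquad H\le r_1n^2,\qquad |m|\le n^{3/2}.
\end{equation}
These inequalities are strict at $t=0$. We take $T\le r_1^2$. By \eqref{eq:max}, Proposition \ref{prop:neutral}(2) applies whenever $n\ge r_1$, and Proposition \ref{prop:virial} applies whenever $n\le r_0$. Thus on $[0,t_*]$ we have $n\le\rho/2$, and
\begin{align}
\|\nabla_\al g\|^2&\ge\Lambda n^2&&\text{if }n\ge r_1,\label{eq:out}\\
V'&\ge\gamma kn^2&&\text{if }n\le r_0.\label{eq:in}
\end{align}

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,r_0^2/4]$ and to $0$ on $[r_0^2,\infty)$. Put $h(t)=\zeta(n(t)^2)$. By \eqref{eq:n} and \eqref{eq:ell},
\begin{equation}\label{eq:h}
|h'|\le Ck\|\nabla_\al g\|^2,\qquad 1-h\le4r_0^{-2}n^2\le C\|\nabla_\al g\|^2.
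\end{equation}

\item {\bf The dissipation dominates.}
Let $\widetilde V$ be $V$ truncated at the levels $\pm2Rr_1^2$. It is Lipschitz in time. By \eqref{eq:in}, $\widetilde V'\ge0$ almost everywhere on $\{h\ne0\}$. Where $n\le r_1$, we have $h=1$ and $\widetilde V'=V'$. Using \eqref{eq:h}, we get
\[
(h\widetilde V)'\ge\gamma kn^2\,1_{\{n\le r_1\}}-Ckr_1^2\|\nabla_\al g\|^2.
\]
Since $|h\widetilde V|\le Rn^2$, integration gives
\[
\int_0^tn^2\,1_{\{n\le r_1\}}\,dt'\le Cr_1^2D(t)+\frac Ck\big(n(t)^2+n_0^2\big).
\]
We now fix $r_1$ so that $Cr_1^2\le1/\Lambda$. Adding the contribution of $\{n>r_1\}$, which is bounded by \eqref{eq:out}, we arrive at
\begin{equation}\label{eq:I}
I\le\frac2\Lambda D+\frac Ck(n^2+n_0^2).
\end{equation}

\item {\bf Closing the bootstrap.}
Insert \eqref{eq:I} and \eqref{eq:H0} into \eqref{eq:H}. For large $k$,
\begin{equation}\label{eq:Hneg}
H\le-\frac{\gamma_0}2n_0^2-\frac{c_1}2D+\frac Ckn^2.
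\end{equation}
In particular $H\le r_1n^2/2$. Since $H\ge-C_1n^2$, we also get
\begin{equation}\label{eq:Dn}
\gamma_0n_0^2+c_1D\le4C_1n^2.
\end{equation}
Hence $n\ge cn_0>0$ and $D\le\Lambda n^2$. By \eqref{eq:m},
\[
|m|\le C_1(1+\Lambda)n^2+Cn_0^{1/2}n^{3/2}\le\tfrac12n^{3/2}.
\]
We have already seen that $n\le\rho/2$. So every inequality in \eqref{eq:boot} improves, and by continuity \eqref{eq:boot}--\eqref{eq:Dn} hold on $[0,T]$.

\item {\bf The Osgood inequality.}
Put $\delta=n_0^2+D$ and $\ell(s)=\log(e+1/s)$. Then $\delta'=\|\nabla_\al g\|^2$, and \eqref{eq:Dn} gives
\[
|V|+\delta\le Cn^2\le C,\qquad |\arsinh(V/\delta)|\le C\ell(\delta).
\]
Where $n\le r_0$, it follows from \eqref{eq:in} that
\[
\big(\arsinh(V/\delta)\big)'=\frac{V'-V\delta'/\delta}{\sqrt{V^2+\delta^2}}\ge ck-\frac{\delta'}\delta.
\]
Let $W=h\arsinh(V/\delta)$. By \eqref{eq:h}, on all of $[0,T]$,
\[
W'\ge ck-\frac{\delta'}\delta-Ck\,\ell(\delta)\delta'.
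\]
We integrate in time. Both $|W|$ and $\log(\delta/n_0^2)$ are at most $C|\log\kappa|$, and $\int_0^\delta\ell(s)\,ds\le2\delta\ell(\delta)$. Dividing by $k$, we find
\begin{equation}\label{eq:osgood}
t\le C\delta(t)\,\ell(\delta(t))+C\e|\log\kappa|.
\end{equation}

Let $2C\e|\log\kappa|\le t\le T$, where we may assume $C\ge1$. Then $\delta\ell(\delta)\ge ct$. Since $\delta\ell(\delta)\le C\sqrt\delta$, this gives first $\ell(\delta)\le C|\log t|$, and then $\delta\ge ct/|\log t|$. Moreover $t\ge\e$, so $n_0^2\le C\e^2=o(t/|\log t|)$ as $\e\to0$, uniformly in $t$ and $\kappa$. We conclude that
\begin{equation}\label{eq:Dlow}
D(t)\ge\frac{ct}{|\log t|}.
\end{equation}

\item {\bf The mean flow and the oscillation.}
By \eqref{eq:BS} and integration by parts,
\[
\int g\cos\frac{\pi y}2=\frac\pi2\int(u^\e-U)\sin\frac{\pi y}2.
\]
By \eqref{eq:cos} and \eqref{eq:I}, for large $k$,
\[
e^{\pi^2t/4}\int g\cos\frac{\pi y}2\le Cn_0^2-\frac{c_1}2D.
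\]
Together with \eqref{eq:Dlow} and $n_0^2=o(t/|\log t|)$, this proves \eqref{eq:mean}. Next, \eqref{eq:BS}, Proposition \ref{prop:neutral}(1) and \eqref{eq:Dn} give
\[
\|\e v^\e\|^2\ge\pi\al^2b^2\ge cn^2\ge cD,
\]
which proves \eqref{eq:osc}. Finally, \eqref{eq:n} gives $n(t)\le C\kappa e^{Ct/\e}$. This is at most $C\kappa^{1/2}$ for $t\le c\e|\log\kappa|$, and the last assertion follows from \eqref{eq:BS} and \eqref{eq:ell}.\qed
\end{itemize}

\subsection{Proof of Corollary \ref{cor}}

The Gevrey norm of the initial error is at most $C\kappa k^{r+1}e^{\tau\langle k\rangle^\sigma}$, which is $O(\e^N)$ because $\sigma<1$. Since $\e|\log\kappa|=1/|\log\e|\to0$, the bounds \eqref{eq:mean} and \eqref{eq:osc} hold on $[t_0/2,t_0]$ for all small $\e$.

The family $(u^\e,\e v^\e)$ is bounded in $L^\infty_tL^2$. So convergence in distributions is the same as weak convergence in $L^2((0,t_0)\times\cS)$, and (1) follows from \eqref{eq:mean}. As the period $2\pi/k$ tends to zero, every weak limit is independent of $x$. If $u$ is independent of $x$ and solves \eqref{eq:HyNS}, then $v=0$, and $\pa_xp=0$ by periodicity. Thus $u$ solves the Neumann heat equation, and equals $U$ if its datum is $U_0$. This gives (2). Finally, $\e v^\e$ has zero average in $x$, so it tends weakly to zero. By \eqref{eq:osc} it does not do so strongly, which gives (3).\qed

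\subsection{Proof of Theorem \ref{thm:stable}}

Here $k=1$, $\al=\e$ and $Q(\psi)\ge\lambda_1\|\psi\|^2$. By Lemma \ref{lem:lower} and \eqref{eq:ell}, there are $T\le T_0$ and $c_4>0$ such that
\[
H\ge c\big(\|g+K_0\psi\|^2+\|\psi\|^2\big)\ge cn^2
\]
whenever $t\le T$ and $n\le c_4\sqrt\e$. While this bound on $n$ holds, \eqref{eq:H} and $H(0)\le Cn_0^2$ give $n^2\le Cn_0^2+CI$. By Gronwall's inequality, $n\le Cn_0$. If $Cn_0\le c_4\sqrt\e/2$, the bound on $n$ therefore persists up to time $T$. The estimate for the velocity follows from \eqref{eq:BS} and \eqref{eq:ell}.\qed

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, {\it On an a priori estimate in the theory of hydrodynamical stability}, Amer. Math. Soc. Transl. Ser. 2, 79 (1969), 267--269.

\bibitem{AG} P. Az\'erad and F. Guill\'en, {\it Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics}, SIAM J. Math. Anal., 33 (2001), 847--859.

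\bibitem{BCE} R. Bianchini, M. Coti Zelati and L. Ertzbischoff, {\it Ill-posedness of the hydrostatic Euler-Boussinesq equations and failure of hydrostatic limit}, arXiv:2403.17857.

\bibitem{Bre} Y. Brenier, {\it Remarks on the derivation of the hydrostatic Euler equations}, Bull. Sci. Math., 127 (2003), 585--595.

\bibitem{GIM} D. G\'erard-Varet, S. Iyer and Y. Maekawa, {\it Improved well-posedness for the Triple-Deck and related models via concavity}, arXiv:2205.15829.

\bibitem{GMV} D. G\'erard-Varet, N. Masmoudi and V. Vicol, {\it Well-posedness of the hydrostatic Navier-Stokes equations}, Anal. PDE, 13 (2020), 1417--1455.

\bibitem{GL} M. E. Goldstein and S. J. Leib, {\it Nonlinear roll-up of externally excited free shear layers}, J. Fluid Mech., 191 (1988), 481--515.

\bibitem{Gre99} E. Grenier, {\it On the derivation of homogeneous hydrostatic equations}, M2AN Math. Model. Numer. Anal., 33 (1999), 965--970.

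\bibitem{Gre00} E. Grenier, {\it On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math., 53 (2000), 1067--1091.

\bibitem{HN} D. Han-Kwan and T. T. Nguyen, {\it Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal., 221 (2016), 1317--1344.

\bibitem{HHY} S. He, Y. Huang and J. Yang, {\it Fast separation of Euler and Navier-Stokes flows in two dimensions}, arXiv:2610.20540.

\bibitem{LT} J. Li and E. S. Titi, {\it The primitive equations as the small aspect ratio limit of the Navier-Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl., 124 (2019), 30--58.

\bibitem{LLT} Q. Lin, X. Liu and E. S. Titi, {\it On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations}, arXiv:2203.04922.

\bibitem{Lin03} Z. Lin, {\it Instability of some ideal plane flows}, SIAM J. Math. Anal., 35 (2003), 318--356.

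\bibitem{Lin04} Z. Lin, {\it Some stability and instability criteria for ideal plane flows}, Comm. Math. Phys., 246 (2004), 87--112.

\bibitem{LZ} Z. Lin and C. Zeng, {\it Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars}, Comm. Pure Appl. Math., 75 (2022), 2511--2572.

\bibitem{MW} N. Masmoudi and T. K. Wong, {\it On the $H^s$ theory of hydrostatic Euler equations}, Arch. Ration. Mech. Anal., 204 (2012), 231--271.

\bibitem{NS} K. Nakanishi and W. Schlag, {\it Invariant manifolds and dispersive Hamiltonian evolution equations}, European Mathematical Society, Z\"urich, 2011.

\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, {\it On the hydrostatic approximation of the Navier-Stokes equations in a thin strip}, Adv. Math., 372 (2020), 107293.

\bibitem{Ren} M. Renardy, {\it Ill-posedness of the hydrostatic Euler and Navier-Stokes equations}, Arch. Ration. Mech. Anal., 194 (2009), 877--886.

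\bibitem{RS} M. N. Rosenbluth and A. Simon, {\it Necessary and sufficient condition for the stability of plane parallel inviscid flow}, Phys. Fluids, 7 (1964), 557--558.

\bibitem{She} T. G. Shepherd, {\it Rigorous bounds on the nonlinear saturation of instabilities to parallel shear flows}, J. Fluid Mech., 196 (1988), 291--322.

\bibitem{WW} C. Wang and Y. Wang, {\it Optimal Gevrey stability of hydrostatic approximation for the Navier-Stokes equations in a thin domain}, arXiv:2206.03873.

\bibitem{WWZ} C. Wang, Y. Wang and Z. Zhang, {\it Gevrey stability of hydrostatic approximate for the Navier-Stokes equations in a thin domain}, arXiv:2004.05537.

\bibitem{Whi} H. Whitney, {\it Differentiable even functions}, Duke Math. J., 10 (1943), 159--160.

\bibitem{WG} G. Wolansky and M. Ghil, {\it Nonlinear stability for saddle solutions of ideal flows and symmetry breaking}, Comm. Math. Phys., 193 (1998), 713--736.

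\end{thebibliography}

\end{document}
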